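\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dHI}{d_{HI}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\renewcommand{\epsilon}{\varepsilon}

\title{Intrinsic Bottleneck Distance for Filtered Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
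\maketitle

\begin{abstract}
The barcode of a filtered space forgets merge structure, cup products, Steenrod operations and most of the homotopy type. We show that along a path it nevertheless controls all of these. The key result is a converse to the stability theorem for time-varying functions: if the barcodes of a continuous q-tame family move with speed at most one, then the family is homology equivalent, member by member, to one whose functions move with speed at most one in the supremum norm. We deduce that the intrinsic bottleneck distance between two filtered spaces is the homotopy interleaving distance between their homology localizations. For simply connected sublevel sets, and barcodes over all prime fields, it is the universal distance of Blumberg and Lesnick itself. Consequently every stable homological refinement of the bottleneck distance assigns the same length to every such family. For finite filtered complexes this holds for all continuous paths, and the theorem of Beers and Grindstaff on merge trees is a special case.
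\end{abstract}

\section{Introduction}

Persistent homology summarizes a function $f:X\to\R$ by the \emph{barcode} of its sublevel sets. By the stability theorem \cite{CEH}, the bottleneck distance $d_B$ between the barcodes of $f$ and $g$ is at most $\|f-g\|$. For a function that varies in time, this says that the path of barcodes, or \emph{vineyard} \cite{CEM}, moves no faster than the function does. At the level of vector spaces nothing more can be said, since $d_B$ equals the interleaving distance of persistence modules \cite{Les,CdSGO}. At the level of spaces much is lost. A barcode does not say which components merge, and it cannot tell a torus from $S^1\vee S^1\vee S^2$.

Many descriptors have been designed to restore this information. They include merge trees \cite{MBW}, persistent cup products \cite{MSZ}, Steenrod operations \cite{LMT}, and $A_\infty$ and $E_\infty$ structures \cite{Her,GL}. Their interleaving distances are stable, and all are bounded by the \emph{homotopy interleaving distance} $\dHI$ of Blumberg and Lesnick, the largest stable homotopy invariant distance on filtered spaces \cite{BL}. The price of refinement is computational: already for merge trees the interleaving distance is NP-hard \cite{AFNSW,TW}.

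Another way to sharpen $d_B$ is to keep the barcode and measure the length of paths. The resulting \emph{intrinsic} distance $\widehat d_B$ can separate objects with the same barcode, because a deformation from one to the other may have to move the barcode on the way. Carri\`ere and Oudot \cite{CO} compared $\widehat d_B$ with the intrinsic functional distortion distance on Reeb graphs, up to a constant. Vipond \cite{Vip} proved an analogue for finitely presented multiparameter modules. Beers and Grindstaff \cite{BG} obtained an equality, conjectured in \cite{GMOTWW}: on finite merge trees, $\widehat d_B$ is the interleaving distance. Their conjectures on geodesics have since been settled \cite{PGPR}, and Ali and Needham \cite{AN} have proved an intrinsic isometry theorem for finite sums of rectangle modules. These results concern objects with a finite combinatorial description, and they rest on comparing two distances near a fixed object. They leave open what $\widehat d_B$ measures on the filtered spaces from which the descriptors are computed.

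We answer this question. Fix a set $\K$ of coefficient fields and let $\Lambda$ be Bousfield localization with respect to homology over these fields. In Theorem \ref{thm:main} we prove that, for q-tame filtered spaces and paths given by time-varying functions,
\[
\widehat d_B(X,Y)=\dHI(\Lambda X,\Lambda Y).
\]
If $\K$ contains all prime fields and the sublevel sets of $X$ and $Y$ are simply connected, or just nilpotent, this reads
\[
\widehat d_B(X,Y)=\dHI(X,Y).
\]
Thus the universal distance, whose definition involves all higher homotopy coherences, is the length metric of ordinary barcodes. It follows that every stable homological distance dominating $d_B$ has the same path lengths as $d_B$ (Corollary \ref{cor:all}). For finite filtered complexes we may allow all continuous paths (Theorems \ref{thm:finite} and \ref{thm:finitemain}), and this contains the main result of \cite{BG}. In Section \ref{sec:smooth} we add a smooth counterpart: along generic smooth paths on a closed manifold, the intrinsic bottleneck distance is the natural pseudo-distance.

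The local strategy of the earlier work is not available here, since $d_B$ and $\dHI$ are not comparable even near a point (Proposition \ref{prop:nolocal}). We use instead a converse to the stability theorem (Theorem \ref{thm:straight}). If the barcodes of $f_s$ move with speed at most one, then $f_b$ is homology equivalent to the function
\[
F_b(x,s)=f_s(x)+|s-b|
\]
on space-time, and $F_b$ evidently moves with speed at most one in $b$. For generic smooth families, statements of this kind belong to Cerf theory and to the microlocal Morse lemma \cite{KS}, where the hypothesis is a bound on a microsupport. The new point is that the barcodes of the individual functions suffice, with no smoothness, genericity or constructibility. The theorem applies to every continuous function on a compact polyhedron times an interval, and to Vietoris--Rips filtrations of uniformly continuously varying totally bounded metrics.

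\section{Background}

Throughout, $\|\cdot\|$ is the supremum norm, homology is singular, and distances may take the value $\infty$.

\subsection{Filtered Spaces}

\begin{definition}
An \emph{$\R$-space} is a functor from $(\R,\le)$ to compactly generated weak Hausdorff spaces. Two $\R$-spaces are \emph{weakly equivalent} if they are joined by a zigzag of natural transformations that are weak homotopy equivalences at each level. A \emph{filtered space} is a pair $(X,f)$ with $f:X\to\R$ continuous. We regard it as the $\R$-space of open sublevel sets $X_t=\{f<t\}$, and often write just $X$.
\end{definition}

The following standard construction produces filtered spaces. Let $Z$ be a functor from a poset $\Pi$ to simplicial sets, and let $W$ be the realization of its homotopy colimit \cite{BK}. A point of $W$ is given by a chain $p_0\le\dots\le p_m$, barycentric coordinates $\tau_0,\dots,\tau_m$, and a point of $|Z(p_0)|$. For a down-set $D\subseteq\Pi$, the chains in $D$ form a subcomplex $W_D$. An order-preserving $h:\Pi\to\R$ defines the continuous function $\bar h=\sum_i\tau_ih(p_i)$ on $W$, and $\|\bar h-\bar h'\|\le\|h-h'\|$.

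\begin{lemma}\label{lem:hocolim}
For every $t$, the inclusion $W_{\{h<t\}}\subseteq\{\bar h<t\}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
At a point with $\bar h<t$, the vertices with $h(p_i)<t$ form an initial part of the chain and carry positive total weight. Move all the weight linearly onto these vertices, keeping their proportions. This does not increase $\bar h$, and it is a deformation retraction.
\end{proof}

Taking for $\Pi$ a face poset and for $Z$ a point, we see that filtered simplicial complexes, finite or not, are filtered spaces up to weak equivalence.

\begin{definition}\label{def:finite}
A filtered space $X$ is \emph{finite} if $X_t$ is empty for small $t$, each $X_t$ has the weak homotopy type of a finite complex, and there is a finite set $C$ such that $X_u\to X_v$ is a weak equivalence whenever $[u,v)$ misses $C$.
\end{definition}

By simplicial approximation and mapping cylinders, these are exactly the filtered spaces weakly equivalent to a finite filtered simplicial complex.

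\subsection{The Bottleneck Distance}

A \emph{persistence module} $V$ is a functor from $(\R,\le)$ to vector spaces over a field $k$. It is \emph{q-tame} if $V(u)\to V(v)$ has finite rank whenever $u<v$. It is \emph{left-continuous} if $V(t)=\colim_{u<t}V(u)$ for all $t$. The homology $H_j(X_t;k)$ of a filtered space is left-continuous, because $X_t$ is the increasing union of the open sets $X_u$ with $u<t$.

A left-continuous q-tame module is a direct sum of interval modules \cite[Section 3.2]{CCdS}. Its intervals have the form $(\alpha,\beta]$, with endpoints possibly infinite. They are the \emph{bars} of its barcode. A partial matching between two barcodes has \emph{cost} at most $c$ if corresponding endpoints of matched bars differ by at most $c$ and unmatched bars have length at most $2c$. The \emph{bottleneck distance} is the infimum of the costs.

A \emph{$\delta$-interleaving} between two functors $U,U'$ on $(\R,\le)$ is a pair of natural transformations $U_t\to U'_{t+\delta}$ and $U'_t\to U_{t+\delta}$ whose composites are the structure maps. The algebraic stability theorem says that $\delta$-interleaved q-tame modules have bottleneck distance at most $\delta$ \cite{CdSGO}.

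We now fix a nonempty set $\K$ of fields.

\begin{definition}
A filtered space $X$ is \emph{tame} if $t\mapsto H_j(X_t;k)$ is q-tame for all $j\ge0$ and $k\in\K$. For tame $X$ and $Y$, we let $d_B(X,Y)$ be the supremum over $j$ and $k$ of the bottleneck distances between these modules.
\end{definition}

Continuous functions on compact polyhedra are tame \cite{CdSGO}, as are Vietoris--Rips filtrations of totally bounded metric spaces \cite{CdSO}.

\subsection{Homotopy Interleavings and Localization}

The \emph{homotopy interleaving distance} $\dHI(X,Y)$ is the infimum of those $\delta$ for which $X$ and $Y$ are weakly equivalent to $\delta$-interleaved $\R$-spaces. It satisfies the triangle inequality \cite{BL}.

A map of spaces is a \emph{$\K$-equivalence} if it induces an isomorphism on $H_*(-;k)$ for every $k\in\K$. We write $X\sim Y$ if the $\R$-spaces $X$ and $Y$ are joined by a zigzag of levelwise $\K$-equivalences.

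Bousfield \cite{Bou} constructed a functor $\Lambda$ on spaces and a natural $\K$-equivalence $|\mathrm{Sing}\,X|\to\Lambda X$, such that $\Lambda$ turns $\K$-equivalences into weak equivalences. A space is \emph{local} if this natural map is a weak equivalence. Every map from $X$ to a local space factors through $\Lambda X$ in the homotopy category. We use the following examples \cite[Sections 4--5]{Bou}.
\begin{itemize}
\item Discrete spaces are local.
\item If $\K$ contains all prime fields, then $\K$-equivalences are integral homology equivalences, and every space with nilpotent components is local. This includes simply connected spaces.
\item $K(\pi,1)$ is local if $\pi$ is a finite $p$-group and $\K$ contains a field of characteristic $p$. It is also local if $\pi$ is a uniquely divisible nilpotent group and $\K$ contains a field of characteristic $0$.
\end{itemize}

\begin{definition}
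Applying $\Lambda$ levelwise, we set $d_\K(X,Y)=\dHI(\Lambda X,\Lambda Y)$.
\end{definition}

This pseudometric vanishes when $X\sim Y$. Since $\Lambda$ preserves interleavings, weak equivalences and homology, on tame spaces we have
\begin{equation}\label{eq:basic}
d_B\le d_\K\le\dHI,\qquad \dHI\big((X,f),(X,g)\big)\le\|f-g\|.
\end{equation}

\subsection{Intrinsic Distances}

The \emph{length} $L_d(\gamma)$ of a path $\gamma$ with respect to a pseudometric $d$ is the supremum of $\sum_i d(\gamma(s_{i-1}),\gamma(s_i))$ over partitions of its domain. Paths must be continuous in a finer sense than $d_B$ provides, or they could jump between spaces with the same barcode. We use time-varying functions.

\begin{definition}
A \emph{family} is a space $X$ with continuous functions $f_s:X\to\R$, indexed by a compact interval, such that each $(X,f_s)$ is tame and $\|f_s-f_r\|\to0$ as $s\to r$. A path $\gamma$ of tame filtered spaces is \emph{admissible} if its domain is a finite union of closed intervals on each of which $\gamma(s)\sim(X,f_s)$ for some family. The \emph{intrinsic bottleneck distance} $\widehat d_B(X,Y)$ is the infimum of $L_{d_B}(\gamma)$ over admissible paths from $X$ to $Y$.
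\end{definition}

On a compact polyhedron, a family is simply a continuous function of $(x,s)$. Admissible paths are continuous for $d_\K$ and $d_B$, by \eqref{eq:basic}.

\begin{remark}\label{rem:reparam}
Suppose $\gamma$ is a $d_B$-continuous path on $[0,1]$ of finite length $L$, and let $\theta>0$. Then $s\mapsto L_{d_B}(\gamma|_{[0,s]})+\theta s$ is a homeomorphism onto $[0,L+\theta]$, since arc length is continuous \cite[Section 2.3]{BBI}. In the new parameter, $\gamma$ is $1$-Lipschitz for $d_B$.
\end{remark}

\section{A Converse to Stability}\label{sec:straight}

This section proves the theorem on which our results for general filtered spaces depend. It concerns one field at a time.

\begin{theorem}\label{thm:straight}
Let $k$ be a field and $n\in\{0,1,\dots,\infty\}$. Let $f_s:X\to\R$, for $s\in[0,\ell]$, be continuous functions depending continuously on $s$ in the supremum norm. Suppose that in each degree $j\le n$ the modules $t\mapsto H_j(\{f_s<t\};k)$ are q-tame, and that the bottleneck distance between those of $f_s$ and $f_r$ is at most $|s-r|$. For $b\in[0,\ell]$ define
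\[
F_b:X\times[0,\ell]\to\R,\qquad F_b(x,s)=f_s(x)+|s-b|.
\]
Then $\|F_b-F_{b'}\|\le|b-b'|$, and $x\mapsto(x,b)$ induces isomorphisms
\[
H_j(\{f_b<t\};k)\cong H_j(\{F_b<t\};k)\qquad\text{for all $b$, all $t$ and all $j\le n$.}
\]
\end{theorem}

The bound on the barcodes is also necessary for the conclusion, by stability. We first show that the theorem cannot come from a local comparison of distances like \cite[Theorem 14]{BG}.

\begin{proposition}\label{prop:nolocal}
Let $*$ be a point with function value $0$. There are finite filtered spaces $Y^N$ with $\dHI(Y^N,*)\to0$ and $d_\K(Y^N,*)\ge N\,d_B(Y^N,*)>0$.
\end{proposition}

\begin{proof}
Let $G$ be a wedge of two circles with fundamental group $\langle x,y\rangle$. Let $\psi:G\to G$ induce $x\mapsto[x,y]$ and $y\mapsto[x^2,y]$. These commutators belong to a free basis of the commutator subgroup, so $\psi$ is injective on $\pi_1$ and zero on $H_1$.

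Put $\epsilon=N^{-2}$. Let $Y=Y^N$ be empty for $t\le0$ and a point for $0<t\le1$. For $1+(i-1)\epsilon<t\le1+i\epsilon$ and $1\le i\le N$, let $Y_t$ be the pointed mapping telescope of $i$ copies of $G$ along $\psi$. At level $1+N\epsilon$, attach a cone. All finite bars have length $\epsilon$, so $d_B(Y,*)=\epsilon/2$. Raising all simplices other than the base point to level $1+N\epsilon$ shows that $\dHI(Y,*)\le N\epsilon=1/N$.

Suppose $d_\K(Y,*)<\delta<N\epsilon/2$. For $t$ slightly above $1$, the map $\Lambda Y_t\to\Lambda Y_{t+2\delta}$ is then null-homotopic, and it is the localization of some iterate $\psi^i$. Hence $\psi^i$ followed by any map from $G$ to a local space is null-homotopic. But free groups are residually finite $p$-groups for every $p$, and are residually torsion-free nilpotent. So the nontrivial element $\psi^i_*(x)$ survives under a map to some local $K(\pi,1)$. This contradiction gives $d_\K(Y,*)\ge N\epsilon/2$.
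\end{proof}

We turn to the proof of Theorem \ref{thm:straight}. Fix $b$ and a number $\lambda>1$, which will tend to $1$ at the end. Put $g_s=f_s+\lambda|s-b|$. The idea is that as $s$ moves away from $b$, every endpoint in the barcode of $g_s$ strictly increases, so nothing new enters a sublevel set. There may be infinitely many bars, and the work lies in showing that the short ones have no cumulative effect.

For a point $s$ and a closed interval $e$ in $[0,\ell]$, define the open sets
\[
A_s(t)=\{g_s<t\},\qquad A_e(t)=\Big\{\max_{s\in e}g_s<t\Big\},\qquad O(t)=\{(x,s):g_s(x)<t\}.
\]
A \emph{partition} $P$ is a finite subset of $[0,\ell]$ containing $0$, $b$ and $\ell$. Its \emph{segments} are the closed intervals between consecutive points. The endpoint of a segment $e$ nearer to $b$ is $e^-$, and the other is $e^+$. A \emph{$P$-diagram} $U$ consists of objects $U_s$ for $s\in P$, objects $U_e$ for the segments, and maps
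\[
U_{e^-}\longleftarrow U_e\longrightarrow U_{e^+},
\]
called \emph{inward} and \emph{outward}. The sets $A_s(t)$ and $A_e(t)$ form a $P$-diagram $\A_P(t)$. For a $P$-diagram of vector spaces, let
\[
\partial_U:\bigoplus_eU_e\to\bigoplus_{s\in P}U_s
\]
be the outward maps minus the inward maps. We call $U$ \emph{collapsible} if all its outward maps are isomorphisms. In that case
\begin{equation}\label{eq:collapse}
\ker\partial_U=0\qquad\text{and}\qquad U_b\to\coker\partial_U\text{ is an isomorphism.}
\end{equation}
Indeed, $e\mapsto e^+$ is a bijection from the segments to $P\setminus\{b\}$. Ordered by distance from $b$, the composite of $\partial_U$ with the projection to $\bigoplus_{s\ne b}U_s$ is block triangular with invertible diagonal, so it is an isomorphism.

\begin{lemma}\label{lem:ses}
The kernels and cokernels of $\partial_{H_j\A_P(t)}$ form direct systems under refinement of $P$. Their colimits $N_j(t)$ and $Q_j(t)$ are left-continuous persistence modules. With $N_{-1}=0$, there are exact sequences
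\[
0\to Q_j(t)\to H_j(O(t))\to N_{j-1}(t)\to0.
\]
The map $H_j(A_b(t))\to H_j(O(t))$ induced by $x\mapsto(x,b)$ factors through the natural map $H_j(A_b(t))\to Q_j(t)$.
\end{lemma}

\begin{proof}
Consider the subspaces
\[
S_P=\bigcup_{s\in P}A_s(t)\times\{s\},\qquad O_P=S_P\cup\bigcup_eA_e(t)\times e
\]
of $O(t)$. Moving the second coordinate to the nearest point of $P$ deformation retracts a neighborhood of $S_P$ in $O_P$ onto $S_P$. By excision, $H_{j+1}(O_P,S_P)\cong\bigoplus_eH_j(A_e(t))$. If we orient the segments away from $b$, the boundary map to $H_j(S_P)$ is $\partial_{H_j\A_P(t)}$. The long exact sequence of the pair therefore gives
\[
0\to\coker\partial_{H_j\A_P(t)}\to H_j(O_P)\to\ker\partial_{H_{j-1}\A_P(t)}\to0,
\]
naturally in $t$. If $P\subseteq P'$ then $(O_P,S_P)\subseteq(O_{P'},S_{P'})$. This defines the direct systems, compatibly with the summand $H_j(A_b(t))$.

On a compact subset of $O(t)$ we have $g_s(x)<t-\eta$ for some $\eta>0$. That subset lies in $O_P$ as soon as $g_s$ varies by less than $\eta$ in norm on each segment. Hence $H_j(O(t))=\colim_PH_j(O_P)$, and taking colimits gives the exact sequence. Finally, $H_j(A_s(t))$ and $H_j(A_e(t))$ are left-continuous, and left-continuity passes to kernels, cokernels and colimits.
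\end{proof}

For the next two lemmas we fix a degree $j\le n$, a level $t$ and $\epsilon>0$. We discard the short bars by setting
\[
V_s(u)=H_j(A_s(u)),\qquad I_s(u)=\im\big(V_s(u-\epsilon)\to V_s(u)\big).
\]
The bars of $I_s$ are the intervals $(\alpha+\epsilon,\beta]$, where $(\alpha,\beta]$ is a bar of $V_s$ of length greater than $\epsilon$. We call their finite endpoints the \emph{jumps} of $I_s$. The map $I_s(u)\to I_s(u')$ is an isomorphism if $[u,u')$ contains no jump. If $u'-u\ge\|g_s-g_r\|$, inclusion induces a map $I_s(u)\to I_r(u')$, and these maps are compatible with composition.

For $r\in[0,\ell]$, let $C(r)$ be the set of finite numbers of the form $\alpha+\epsilon$ or $\beta$, where $(\alpha,\beta]$ is a bar of $V_r$ of length greater than $\epsilon/2$. It contains the jumps of $I_r$. It meets each bounded set in finitely many points. Indeed, within $\epsilon/2$ of each finite endpoint such a bar contains an interval $[m\epsilon/4,(m+1)\epsilon/4]$ with $m\in\mathbb Z$, and by q-tameness only finitely many bars contain a given one of these intervals. We may therefore choose $0<\rho(r)<\epsilon/2$ with
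\begin{equation}\label{eq:gap}
C(r)\cap[t-3\rho(r),\,t+3\rho(r)]\subseteq\{t\}.
\end{equation}
We then choose $\eta(r)>0$ such that
\begin{equation}\label{eq:gauge}
|s-r|<\eta(r)\quad\Longrightarrow\quad2\lambda|s-r|<\rho(r)\ \text{ and }\ \|g_s-g_r\|<\rho(r)/4.
\end{equation}

\begin{lemma}\label{lem:step}
Let $e$ be a segment with endpoints $r$ and $s$, where $|s-r|<\eta(r)$. Put $t_e=t-\rho(r)$ if $r=e^-$, and $t_e=t$ if $r=e^+$. Then inclusion induces an isomorphism
\[
I_{e^-}(t_e)\to I_{e^+}\big(t+\rho(e^+)\big).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(r)$. By hypothesis there is a matching between the degree $j$ barcodes of $f_s$ and $f_r$ of cost less than $\lambda|s-r|$, which is less than $\epsilon/4$. Every bar of $f_s$ of length greater than $\epsilon$ is thus matched, and its partner has length greater than $\epsilon/2$. Passing from $f$ to $g$ adds $\lambda|s-r|$ to the displacement of each endpoint if $s=e^+$, and subtracts it if $s=e^-$. So every jump of $I_s$ has the form $c+\xi$ with $c\in C(r)$, where
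\[
0<\xi<\rho\ \text{ if }s=e^+,\qquad-\rho<\xi<0\ \text{ if }s=e^-.
\]

Suppose first that $s=e^+$. By \eqref{eq:gap}, $I_s$ has no jump in $[t-2\rho,t]$. By \eqref{eq:gauge} there are maps
\[
I_s(t-\tfrac54\rho)\to I_r(t-\rho)\to I_s(t-\tfrac12\rho)\to I_r(t-\tfrac14\rho).
\]
Both composites of two consecutive maps are isomorphisms, as they cross no jump. Hence the middle map is an isomorphism. By \eqref{eq:gap} applied at $s$, the module $I_s$ also has no jump in $(t,t+\rho(s)]$. So $I_s(t-\frac12\rho)\to I_s(t+\rho(s))$ is an isomorphism, and we compose the two.

Now suppose that $s=e^-$. Then $I_s$ has no jump in $[t,t+2\rho]$. The same reasoning shows that the middle map of
\[
I_r(t+\tfrac14\rho)\to I_s(t+\tfrac12\rho)\to I_r(t+\rho)\to I_s(t+\tfrac54\rho)
\]
is an isomorphism. We precompose it with the isomorphism $I_s(t)\to I_s(t+\frac12\rho)$.
\end{proof}

\begin{lemma}\label{lem:factor}
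Every partition has a refinement $P$ such that $H_j\A_P(t-2\epsilon)\to H_j\A_P(t+\epsilon)$ factors through a collapsible $P$-diagram.
\end{lemma}

\begin{proof}
Apply Cousin's lemma with the gauge $\eta$ to each segment of the given partition, and subdivide at the tags. This gives a refinement $P$ in which every segment $e$ has an endpoint $r$ such that the length of $e$ is less than $\eta(r)$. Choose one such endpoint for each $e$, and let $t_e$ be as in Lemma \ref{lem:step}. Set
\[
U_s=A_s\big(t+\rho(s)\big),\qquad U_e=A_{e^-}(t_e).
\]
By \eqref{eq:gauge}, $U_e$ lies in both $U_{e^-}$ and $U_{e^+}$, so $U$ is a $P$-diagram of spaces. So is the diagram $U'$ obtained by lowering all these levels by $\epsilon$. We have $t-\epsilon<t_e\le t$ and $\rho(s)<\epsilon$, and $g_s$ varies by less than $\epsilon$ in norm on each segment. Therefore
\[
\A_P(t-2\epsilon)\subseteq U'\subseteq U\subseteq\A_P(t+\epsilon).
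\]
The map on homology factors through the image of $H_jU'\to H_jU$. The outward maps of this image diagram are the isomorphisms of Lemma \ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
The bound on $\|F_b-F_{b'}\|$ is the triangle inequality. Let $j\le n$, and let $\iota:V_b\to Q_j$ be the natural map. We claim that each of $N_j$, $\ker\iota$ and $\coker\iota$ has zero structure map from level $t-2\epsilon$ to level $t+\epsilon$.

An element of $N_j(t-2\epsilon)$ or of $Q_j(t-2\epsilon)$ is represented on some partition. An element of $\ker\iota$ at that level vanishes in the cokernel for some partition. In each case, refine the partition as in Lemma \ref{lem:factor}, and call the collapsible diagram $E$. We now apply \eqref{eq:collapse}.
\begin{itemize}
\item The element of $N_j$ passes through $\ker\partial_E=0$.
\item The element of $Q_j$ passes through $\coker\partial_E\cong E_b$, so its image comes from $V_b(t+\epsilon)$.
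\item The element of $\ker\iota$ maps to an element of $E_b$ that vanishes in $\coker\partial_E$. That element is zero, and so is its image in $V_b(t+\epsilon)$.
\end{itemize}
This proves the claim.

Since $t$ and $\epsilon$ were arbitrary, all structure maps of the three modules between distinct levels vanish. The modules are left-continuous, so they are zero. Lemma \ref{lem:ses} now shows that $H_j(A_b(t))\to H_j(O(t))$ is an isomorphism for all $j\le n$.

Finally, $A_b(t)=\{f_b<t\}$ does not depend on $\lambda$. As $\lambda$ decreases to $1$, the open sets $O(t)$ increase to $\{F_b<t\}$. Taking the colimit completes the proof.
\end{proof}

\begin{remark}
The theorem fails without q-tameness. Take a wedge of circles and $2$-spheres in which infinitely many of each appear at every rational level in $[1,2]$. Wedge on a torus that appears at level $s\in[1,2]$. The modules are sums of intervals, and any two members have bottleneck distance $0$. Yet the first nonzero cup product of classes of positive degree appears at level $s$, so the members for $s=1$ and $s=2$ are at $d_\K$-distance $1$.
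\end{remark}

\section{Proving the Equality of Lengths}

We now compare the lengths of individual paths, beginning with admissible ones.

\begin{theorem}\label{thm:lengths}
Every admissible path $\gamma$ satisfies $L_{d_B}(\gamma)=L_{d_\K}(\gamma)$.
\end{theorem}

\begin{proof}
By \eqref{eq:basic} and additivity of length, it is enough to prove $L_{d_\K}\le L_{d_B}$ for a single family of finite bottleneck length $L$. Reparametrize it by $[0,\ell]$ with $\ell=L+\theta$, as in Remark \ref{rem:reparam}. Theorem \ref{thm:straight}, for $n=\infty$ and each $k\in\K$, gives $(X,f_b)\sim(X\times[0,\ell],F_b)$. Hence
\[
d_\K\big((X,f_b),(X,f_{b'})\big)\le\|F_b-F_{b'}\|\le|b-b'|.
\]
So $L_{d_\K}\le L+\theta$ for every $\theta>0$.
\end{proof}

The same proof with $n=0$ applies to the merge trees $t\mapsto\pi_0(\{f_s<t\})$, since an isomorphism on $H_0$ is a bijection on path components. Their interleaving length equals the bottleneck length in degree zero, even when the trees are infinite.

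We also obtain a rigidity statement for the fibers of persistent homology. For Morse functions, the path components of these fibers were determined in \cite{LB}.

\begin{corollary}
If the barcodes of a family do not depend on $s$, then any two of its members are joined by a zigzag of levelwise $\K$-equivalences.
\end{corollary}

\begin{proof}
After rescaling the parameter, Theorem \ref{thm:straight} applies to $f_s(x)+\mu|s-b|$ for every $\mu>0$. Letting $\mu$ decrease to $0$ shows that the inclusion of each member into space-time, filtered by $f_s(x)$, is a levelwise $\K$-equivalence.
\end{proof}

For finite filtered spaces we can treat paths that are not presented as families. The size of the complexes may be unbounded along the path.

\begin{theorem}\label{thm:finite}
Let $\gamma$ be a path of finite filtered spaces that is continuous for $d_\K$, as is any path continuous for $\dHI$. Then $L_{d_B}(\gamma)=L_{d_\K}(\gamma)$.
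\end{theorem}

\begin{proof}
We first cover the finite filtered spaces by countably many classes on each of which $d_B=d_\K$.

Let $\kappa$ be a chain $\varnothing=K_0\subset K_1\subset\dots\subset K_r$ of finite simplicial complexes in which no inclusion $K_{i-1}\subset K_i$ is a $\K$-equivalence. For $c_1<\dots<c_r$, let $X(\kappa,c)$ be the filtration giving the simplices of $K_i\setminus K_{i-1}$ the value $c_i$. Every finite filtered space is $\sim$ to one of these. Indeed, if a step $K_{i-1}\subset K_i$ in a finite filtered complex is a $\K$-equivalence, lowering its simplices to the value $c_{i-1}$ is a levelwise $\K$-equivalence that removes the step.

Given $\kappa$, choose rational intervals $J_1<\dots<J_r$ of a common length $\rho$, separated by gaps greater than $2\rho$. The corresponding class consists of all $X\sim X(\kappa,c)$ with $c\in\prod_iJ_i$. There are countably many classes, and they cover all finite filtered spaces.

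Let $c,c'\in\prod_iJ_i$. For each $i$, some bar of $X(\kappa,c)$, over some field in $\K$, has $c_i$ as an endpoint. Its length exceeds $2\rho$. A matching of cost less than $|c_i-c_i'|\le\rho$ would have to match this bar, and so move $c_i$ to some $c'_m$. This is impossible for $m\ne i$ because of the gaps, and it is impossible for $m=i$. Thus
\[
\max_i|c_i-c_i'|\le d_B\big(X(\kappa,c),X(\kappa,c')\big)\le d_\K\big(X(\kappa,c),X(\kappa,c')\big)\le\max_i|c_i-c'_i|.
\]

Now suppose $L=L_{d_B}(\gamma)$ is finite, and reparametrize $\gamma$ by $[0,L+\theta]$ as in Remark \ref{rem:reparam}. Let $E_m$ be the closure of the set of times at which $\gamma$ lies in the $m$th class. By continuity, $\gamma$ is $1$-Lipschitz for $d_\K$ on each $E_m$.

Fix $a<a'$ and put $u(s)=d_\K(\gamma(a),\gamma(s))$. This function is continuous, is finite by connectedness, and is $1$-Lipschitz on each $E_m$. The Borel sets $E_m'=[a,a']\cap E_m\setminus\bigcup_{i<m}E_i$ partition $[a,a']$, and their images under $u$ cover $[0,u(a')]$. Writing $|\cdot|$ for Lebesgue outer measure,
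\[
u(a')\le\sum_m|u(E'_m)|\le\sum_m|E'_m|=a'-a.
\]
So $\gamma$ is $1$-Lipschitz for $d_\K$, and $L_{d_\K}(\gamma)\le L+\theta$. We let $\theta\to0$ and use \eqref{eq:basic}.
\end{proof}

A merge tree is a finite filtered space whose sublevel sets have contractible components. On merge trees, therefore, $d_\K$ and $\dHI$ both equal the usual interleaving distance. Theorem \ref{thm:finite} then specializes to \cite[Corollary 22]{BG}.

\section{Existence of Short Paths}

To identify $\widehat d_B$, it remains to turn an interleaving into a family. The construction is the Kan extension used for interpolation in \cite{CdSGO,BdSN} and for universality in \cite{BL}. What we have to check is that it stays among tame, or finite, filtered spaces.

\begin{proposition}\label{prop:short}
Let $X$ and $Y$ be tame filtered spaces with $d_\K(X,Y)<\delta$. There is a family $(W,G_s)$, $s\in[0,\delta]$, with
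\[
\|G_s-G_{s'}\|\le|s-s'|,\qquad(W,G_0)\sim X,\qquad(W,G_\delta)\sim Y.
\]
If $\dHI(X,Y)<\delta$, the ends can be taken weakly equivalent to $X$ and $Y$. If in addition $X$ and $Y$ are finite, all members can be taken finite.
\end{proposition}

\begin{proof}
Choose $\delta$-interleaved $\R$-spaces $X'$ and $Y'$ weakly equivalent to $\Lambda X$ and $\Lambda Y$. When $\dHI(X,Y)<\delta$, choose them weakly equivalent to $X$ and $Y$ instead. Passing to singular simplicial sets, the interleaving is a functor $Z$ on the poset
\[
\Pi=\R\times\{0,\delta\},\qquad(u,i)\le(v,i')\iff u+|i-i'|\le v.
\]
Let $W$ be its homotopy colimit. The functions $h_s(u,i)=u+|s-i|$ are order-preserving. Put $G_s=\bar h_s$, so that $\|G_s-G_{s'}\|\le|s-s'|$.

For $|a-a'|\le\delta$, the set $\{(u,0):u<a\}\cup\{(v,\delta):v<a'\}$ is a down-set. Let $W(a,a')$ be the corresponding subcomplex of $W$. By Lemma \ref{lem:hocolim}, $\{G_s<t\}$ is naturally equivalent to $W(t-s,\,t-\delta+s)$.

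The subposet $\{(u,0):u<t\}$ is homotopy cofinal in the down-set defining $W(t,t-\delta)$, since its elements above any given element form a nonempty chain. So $W(t,t-\delta)$ is naturally weakly equivalent to $\hocolim_{u<t}X'_u$. Homotopy colimits preserve weak equivalences and $\K$-equivalences, and $\hocolim_{u<t}X_u\to X_t$ is a weak equivalence. This identifies $(W,G_0)$ as claimed. The argument for $W(t-\delta,t)$ and $(W,G_\delta)$ is symmetric.

For the other members we use the decomposition
\begin{equation}\label{eq:MV}
W(a,a')=W(a,a-\delta)\cup W(a'-\delta,a'),\quad\text{with intersection }W(a'-\delta,a-\delta).
\end{equation}
If $V'\to V\to V''$ is exact and the outer modules are q-tame, then so is $V$. To see this, take $u<w<v$. The image of $V(u)$ in $V(w)$ has a subspace of finite codimension that comes from $V'(w)$, and this subspace has finite-dimensional image in $V(v)$.

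We claim that $t\mapsto H_j(W(t+a,t+a');k)$ is q-tame for all $|a-a'|\le\delta$. The two pieces in \eqref{eq:MV} have the homology of shifts of $X$ and $Y$. So the claim follows from the Mayer--Vietoris sequence by induction on $j$. Hence every $(W,G_s)$ is tame.

Finally, suppose that $\dHI(X,Y)<\delta$ and that $X$ and $Y$ are finite. Let $R$ exceed all elements of their sets $C$ in Definition \ref{def:finite}, and replace $G_s$ by $\min(G_s,R)$. The sublevel sets for $t\le R$ are unchanged, and those for $t>R$ become $W$. Since $W$ is weakly equivalent to $X_R$ and to $Y_R$ through the inclusions of sublevel sets, the ends keep their weak equivalence classes. For $t\le R$, a bounded number of iterations of \eqref{eq:MV} reaches the empty space. So in this range each member is built from shifts of $X$ and $Y$ by finitely many levelwise homotopy pushouts. It therefore satisfies Definition \ref{def:finite}.
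\end{proof}

\begin{theorem}\label{thm:main}
For all tame filtered spaces $X$ and $Y$,
\[
\widehat d_B(X,Y)=d_\K(X,Y)=\dHI(\Lambda X,\Lambda Y).
\]
Suppose that $\K$ contains all prime fields and that the components of all $X_t$ and $Y_t$ are nilpotent. Then $\widehat d_B(X,Y)=\dHI(X,Y)$, and this is also the infimum of the bottleneck lengths of single families whose ends are weakly equivalent to $X$ and $Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:lengths}, every admissible path from $X$ to $Y$ has bottleneck length at least $d_\K(X,Y)$. For each $\delta>d_\K(X,Y)$, Proposition \ref{prop:short} and \eqref{eq:basic} give one of bottleneck length at most $\delta$. In the nilpotent case $X$ and $Y$ are levelwise local, so $d_\K(X,Y)=\dHI(X,Y)$, and the second part of Proposition \ref{prop:short} applies.
\end{proof}

Nilpotence is required only at the two ends of the path. For finite spaces we get the same conclusion with the intrinsic distance defined exactly as in \cite{BG}.

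\begin{theorem}\label{thm:finitemain}
Let $\K$ contain all prime fields, and let $X$ and $Y$ be finite filtered spaces whose sublevel sets have nilpotent components. Then $\dHI(X,Y)$ is the infimum of $L_{d_B}(\gamma)$ over all $\dHI$-continuous paths $\gamma$ of finite filtered spaces from $X$ to $Y$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:finite} gives $L_{d_B}(\gamma)\ge d_\K(X,Y)=\dHI(X,Y)$. The last part of Proposition \ref{prop:short} gives the reverse inequality.
\end{proof}

\begin{corollary}\label{cor:all}
Let $d$ be a pseudometric on tame filtered spaces that vanishes when $X\sim Y$ and satisfies $d((X,f),(X,g))\le\|f-g\|$. Then $d\le\widehat d_B$. If also $d\ge d_B$, then $L_d(\gamma)=L_{d_B}(\gamma)$ for every admissible path and for every $d_\K$-continuous path of finite filtered spaces.
\end{corollary}

\begin{proof}
Proposition \ref{prop:short} gives $d\le d_\K$. Now apply Theorems \ref{thm:main}, \ref{thm:lengths} and \ref{thm:finite}.
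\end{proof}

The first hypothesis holds for the interleaving distance of any functor that inverts $\K$-equivalences. Examples are path components, cohomology algebras with their Steenrod operations, and cochain algebras up to quasi-isomorphism. When $\K$ contains all prime fields, every generalized homology theory is another example. None of these invariants can move faster than the ordinary barcodes.

\begin{remark}
Localization cannot be omitted from Theorem \ref{thm:main}. Let $A$ be a finite acyclic complex with nontrivial fundamental group. Filter the cone on $A$ by placing a vertex of $A$ at level $0$, the rest of $A$ at level $s\in[1,2]$, and the rest of the cone at level $4$. The barcodes do not depend on $s$. Comparing fundamental groups shows that the members for $s=1$ and $s=2$ are at $\dHI$-distance $1$.
\end{remark}

\section{Smooth Functions}\label{sec:smooth}

If we fix a manifold and restrict to generic smooth paths, the intrinsic bottleneck distance sees more than the homology type. Let $M$ be a closed smooth manifold and $\mathrm{Diff}_0(M)$ the group of diffeomorphisms isotopic to the identity. The \emph{natural pseudo-distance} \cite{DF} for this group is
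\[
d_{\mathrm{nat}}(f,g)=\inf_{\phi\in\mathrm{Diff}_0(M)}\|f-g\circ\phi\|.
\]
A \emph{Morse path} is a path $f_s$ of functions on $M$ that is smooth in $(x,s)$, piecewise in $s$, and such that $f_s$ is Morse for almost every $s$. On surfaces, Di Fabio and Landi \cite{DL} identified the natural pseudo-distance with an edit distance on Reeb graphs. The next result holds in every dimension. Its proof is a version of Moser's trick.

\begin{theorem}
For any $\K$ and any Morse functions $f,g$ on $M$, the number $d_{\mathrm{nat}}(f,g)$ is the infimum of the bottleneck lengths of Morse paths from $f$ to $g$.
\end{theorem}

\begin{proof}
Let $f_s$, $s\in[0,1]$, be a Morse path from $f$ to $g$. Let $m(s)$ be the maximum of $|\partial_sf_s|$ over the critical points of $f_s$.

Suppose that the path is smooth at $r$ and that $f_r$ is Morse. For $s$ near $r$, the critical points $x_i(s)$ move smoothly, and their values $c_i(s)$ satisfy $c_i'(r)=\partial_sf_s(x_i(r))|_{s=r}$. By Morse theory, the $c_i(s)$ are the finite endpoints of the bars of $f_s$ in all degrees, counted with multiplicity. A matching of small cost matches every bar of $f_r$, so by counting it is a bijection on finite endpoints. For $s$ near $r$ it must pair $c_i(s)$ with an endpoint equal to $c_i(r)$. Hence $d_B(f_s,f_r)\ge\max_i|c_i(s)-c_i(r)|$. The length of a Lipschitz path is the integral of its metric speed \cite[Theorem 2.7.6]{BBI}, so $L_{d_B}\ge\int_0^1m(s)\,ds$.

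Fix a Riemannian metric and $\eta>0$. Let $\phi_s$ be the flow of the time-dependent vector field $-(\partial_sf_s)\nabla f_s/(|\nabla f_s|^2+\eta)$. Then
\[
\frac{d}{ds}\,f_s\circ\phi_s=\frac{\eta\,\partial_sf_s}{|\nabla f_s|^2+\eta}\circ\phi_s.
\]
The supremum norm of the right side is bounded uniformly in $s$ and $\eta$. By compactness of $M$ it tends to $m(s)$ as $\eta\to0$. Dominated convergence gives $d_{\mathrm{nat}}(f,g)\le\int_0^1m(s)\,ds\le L_{d_B}$.

Conversely, let $\phi\in\mathrm{Diff}_0(M)$, embed $M$ in $\R^N$, and consider
\[
f_s(x)=(1-s)f(x)+s\,g(\phi(x))+s(1-s)\langle v,x\rangle.
\]
For each $s\in(0,1)$ this function is Morse for almost every $v\in\R^N$, by Sard's theorem. By Fubini's theorem it is a Morse path for almost every $v$. Its bottleneck length is at most $\|f-g\circ\phi\|+O(|v|)$. We continue from $g\circ\phi$ to $g$ along an isotopy, which leaves the barcodes fixed, and let $v\to0$.
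\end{proof}

\section{Discussion}

\subsection{Computing lengths}

Let $\K$ consist of one finite field, and let $h,h'$ filter a simplicial complex with $N$ simplices. Along the straight segment $\gamma$ from $h$ to $h'$, the order of the simplices changes $O(N^2)$ times, and the vineyard algorithm \cite{CEM} follows the pairing in polynomial time. Between these events the bottleneck speed is the largest speed of an endpoint of a bar, by the calculation in the proof of Theorem \ref{thm:finite}. So $L_{d_B}(\gamma)$ is computable in polynomial time. By Corollary \ref{cor:all}, this one number is the exact length of $\gamma$ for every stable homological refinement $d$ of $d_B$. It also gives the bounds
\[
d_B(h,h')\le d(h,h')\le L_{d_B}(\gamma)\le\|h-h'\|,
\]
in which every term except $d(h,h')$ is efficiently computable.

\subsection{Future work and questions}

We have proved equality of lengths for families of arbitrary tame spaces, and for arbitrary continuous paths of finite spaces. We have not proved the common generalization.

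\begin{question}
Does $L_{d_B}(\gamma)=L_{d_\K}(\gamma)$ hold for every $\dHI$-continuous path of tame filtered spaces?
\end{question}

By Theorem \ref{thm:lengths}, it would be enough to show that every such path is admissible.

The paths of Proposition \ref{prop:short} are geodesics whenever they come from an optimal interleaving. For merge trees optimal interleavings exist \cite{BG}, and the number of leaves that a geodesic needs is known exactly \cite{PGPR}.

\begin{question}
For which finite filtered spaces is $\widehat d_B$ attained, and how many cells must the spaces along a geodesic have?
\end{question}

\end{document}
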